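\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
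\newcommand{\cV}{\mathcal{V}}

\title{Energy-constrained random walk with resource depletion:\\ the lifetime in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple random walker on $\Z^2$ spends one unit of energy per step, and its energy is restored to a capacity $M$ whenever it reaches a site that it has not visited before. We prove that the lifetime of this starving random walk has exact order $M^2/(\log\log M)^2$. On that scale, the probability of extinction by a small time $t$ is comparable to $t^2\log(1/t)$. We deduce an integral test for the time $V(n)$ that planar random walk waits, after step $n$, for a new site. For example, $V(n)$ exceeds $n^{1/2}(\log n)^{1/4}(\log\log n)^b$ infinitely often if and only if $b\le 3/2$. Previously only the leading exponent was known rigorously.
\end{abstract}

\section{Introduction}

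An animal that feeds on a non-renewing resource is endangered by its own past, since every meal enlarges the region in which nothing is left to eat. Random walks with an internal energy state are simple models in which this risk can be quantified. In the model of Wade and Grinfeld~\cite{wg}, a walker carries at most $M$ units of energy, spends one unit per step, and refills at the boundary of a fixed interval. They obtain limit laws for its lifetime, and Randles and Wade~\cite{rw} do the same for Brownian motion. A question raised in~\cite{wg} is how such results compare with those for models with depletion, in which the dangerous domain grows as the walker feeds.

The basic model of that kind is the \emph{starving random walk} of B\'enichou and Redner~\cite{br,bcr}. Each site of the lattice initially holds one meal, so the dangerous domain is the range of the walk. On $\Z$ the range is an interval, and the lifetime is of order $M$. In the plane, the natural setting for a forager, the range has holes on all scales, and there is no useful renewal structure. Scaling arguments and simulations by R\'egnier, Dolgushev, Redner and B\'enichou~\cite{rdrb,rdb} predict a lifetime of order $M^2$, up to unspecified logarithmic corrections.

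The same problem arose earlier in probability theory. R\'ev\'esz~\cite{revesz} asked how large the wait $V(n)$ for a new site after step $n$ can be. Dembo, Peres and Rosen~\cite[Theorem~1.4]{dpr} proved that
\begin{equation}\label{eq:dpr}
\limsup_{n\to\infty}\frac{\log V(n)}{\log n}=\frac12,\quad\text{a.s.},
\end{equation}
by finding the exponent of the largest disc that the walk covers. We know of no sharper rigorous result on $V(n)$ or on the planar lifetime.

In this paper we determine the lifetime, and the probability of early extinction, up to constant factors, and we replace~\eqref{eq:dpr} by an integral test. The answer contains no power of $\log M$, because two corrections of that type cancel. It does contain a power of $\log\log M$.

Our approach belongs to the line of work that compares planar local times with branching random walk. The barrier method is due to Bramson~\cite{bramson}. It was brought to planar cover times by Belius and Kistler~\cite{bk}, and refined to give tightness by Belius, Rosen and Zeitouni~\cite{brz}, whose chaining estimates are the model for our Lemma~\ref{lem:local}. Rosen~\cite{rosen} proved tightness for the thickest point of planar Brownian motion, and Jego~\cite{jego} exploited the Bessel structure of local times on circles. The clusters of late points of the walk were studied by Louidor and Saglietti~\cite{ls}; see~\cite{ls2,drz,zhou} for recent limit laws for cover times. We borrow ideas from these papers, but the proofs below rely only on classical results.

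Section~\ref{sec:results} defines the model, states the results, and explains informally where they come from.

\section{Model and main results}\label{sec:results}

\subsection{Energy-constrained random walk with depletion}

Let $X_0,X_1,\ldots$ be simple random walk on $\Z^2$. Write $\cR_n:=\{X_0,\ldots,X_n\}$ for its range and $\cU_n:=\Z^2\setminus\cR_n$ for the set of sites that still hold food. Given $M\in\N$, define the energy process by $\eta_0:=M$ and
\[
\eta_{n+1}:=\begin{cases}M&\text{if }X_{n+1}\in\cU_n,\\ \max(\eta_n-1,0)&\text{otherwise.}\end{cases}
\]

\begin{definition}
The \emph{lifetime} is $\lambda_M:=\min\{n:\eta_n=0\}$. The \emph{wait for a new site} after step $n$ is $V(n):=\min\{k\ge1:X_{n+k}\in\cU_n\}$.
\end{definition}

The two quantities are linked by $\lambda_M=M+\min\{n:V(n)>M\}$.

\subsection{The lifetime}

Set
\[
n_M:=\frac{M^2}{(\log\log M)^2}.
\]

\begin{theorem}\label{thm:main}
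There are constants $c,C\in(0,\infty)$ such that, for all sufficiently large $M$,
\begin{align}
c\,t^2\log(1/t)\le\Pr(\lambda_M\le t\,n_M)&\le C\,t^2\log(1/t),&&\text{for }(\log M)^{-2}\le t\le\tfrac12;\label{eq:small}\\
\Pr(\lambda_M>t\,n_M)&\le C\re^{-ct},&&\text{for }t\ge0.\label{eq:large}
\end{align}
In particular, the mean and the standard deviation of $\lambda_M$ both lie between positive constant multiples of $n_M$.
\end{theorem}

The next result gives the orders of the amount of food eaten, the location of extinction, and the longest fast. We call a sequence of random variables \emph{tight in $(0,\infty)$} if, for every $\delta>0$, some compact subset of $(0,\infty)$ contains all but finitely many of them with probability at least $1-\delta$ each.

\begin{corollary}\label{cor:tight}
As $M\to\infty$ and $n\to\infty$, each of the following is tight in $(0,\infty)$:
\[
\frac{\lambda_M}{n_M},\qquad \frac{|\cR_{\lambda_M}|\log M}{n_M},\qquad \frac{|X_{\lambda_M}|\log\log M}{M},\qquad\frac{\max_{k\le n}V(k)}{\sqrt n\,\log\log n}.
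\]
\end{corollary}

\begin{remarks}
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{thm:main} confirms the exponent predicted in~\cite{rdrb,rdb}. It also shows that $\lambda_M/M^2\to0$ in probability.
\item By~\eqref{eq:small}, the probability that $\max_{k\le n}V(k)$ exceeds $x\sqrt n\log\log n$ is comparable to $x^{-4}\log x$, for fixed $x\ge2$ and large $n$. In~\cite{rdb}, a stretched-exponential upper tail was proposed for the rescaled longest wait, on the basis of an independence approximation. The tail is in fact polynomial.
\item We do not prove that $\lambda_M/n_M$ converges in law; see Section~\ref{sec:conclusion}.
\end{enumerate}
\end{remarks}

\subsection{Long waits for a new site}

Here is the answer to R\'ev\'esz's question.

\begin{theorem}\label{thm:test}
Let $f:\N\to[2,\infty)$ be non-decreasing. Then
\[
\Pr\bigl(V(n)>f(n)\sqrt n\,\log\log n\ \text{ for infinitely many }n\bigr)
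\]
is $0$ or $1$ according as $\displaystyle\sum_{n}\frac{\log f(n)}{n f(n)^4}$ converges or diverges.
\end{theorem}

Taking $f(n)=(\log n)^{1/4}(\log\log n)^{b-1}$ for large $n$ gives the statement in the abstract.

\subsection{Organization and heuristics behind the proofs}

Section~\ref{sec:local-times} develops the estimates for local times that we need, with the one-dimensional computations deferred to Appendix~\ref{sec:bessel}. Section~\ref{sec:proofs} proves the main results, and Section~\ref{sec:conclusion} lists some open problems. The remainder of the present section is informal.

Run the walk for $n=\re^{2S}$ steps, and consider a disc of radius $\re^s$, where $S=s+T$. Let $h$ be the square root of the suitably normalized local time on its boundary. As the disc shrinks, $h$ evolves like a Brownian motion in $T$, and the family of all discs resembles a branching random walk. The largest value of $h$ among discs of radius $\re^s$ is about $2T-\log T$.

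Given $h$, the unvisited sites in the disc form about $\exp\{2(2s-\frac12\log s-h)\}$ small clusters. A walker crossing the disc hits a given cluster with probability of order $1/s$. So the disc need not be covered in order to be dangerous: it is enough that there be at most about $s$ clusters, as in the `crushed ice' problem~\cite{rt}. This requires $h\ge2s-\log s$. The two logarithmic corrections cancel, and the largest dangerous disc has $s=T+O(1)$. Its radius $N=\re^s$ is thus of order $n^{1/4}$.

Once such a disc exists, the walker returns to it about $s$ times before moving far away. Each visit lasts $M$ steps without a meal with probability $\exp\{-cM/N^2\}$. Hence extinction occurs when $M/N^2$ is of order $\log s$, that is, when $M$ is of order $\sqrt n\log\log n$. In the language of~\cite{wg}, the walker builds its own domain, and dies just inside the confined-space regime for that domain. Finally, replacing $n$ by $tn$ obliges the maximum of $h$ to exceed its usual value by $x=\log(1/t)$, which has probability of order $x\re^{-2x}$.

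\section{Local times on the cable graph}\label{sec:local-times}

\subsection{Notation and preliminaries}

The letters $c,C$ denote absolute positive constants that may change from line to line. Constants with subscripts are fixed.

Let $\G$ be the cable graph obtained by replacing each edge of $\Z^2$ by a unit segment, and let $\tX$ be Brownian motion on $\G$, started at a vertex (see e.g.~\cite{lupu}). We realize $X$ as the sequence of successive distinct vertices visited by $\tX$. The durations of the steps are i.i.d.\ with mean $1$, and are independent of $X$.

Let $A$ be $\pi/2$ times the potential kernel of the walk, extended linearly along edges. It vanishes at $0$, and is positive and harmonic elsewhere. Moreover $A(\xi)=\log|\xi|+\text{const}+O(|\xi|^{-2})$ \cite[Theorem~4.4.4]{ll}. Writing $A'$ for the derivative along edges, we therefore have
\begin{equation}\label{eq:A}
|A(\xi)-\log(1+|\xi|)|\le C,\quad |A'(\xi)|\le\frac{C}{1+|\xi|},\quad |A'(\xi-y)-A'(\xi)|\le\frac{C|y|}{|\xi|^2},
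\end{equation}
the last for $y\in\Z^2$ with $|y|\le|\xi|/2$. For $z\in\Z^2$ and a \emph{level} $u\ge0$, define the \emph{ball} and the \emph{cell}
\[
B(z,u):=\{\xi\in\G:A(\xi-z)<u\},\qquad Q(z,u):=\{y\in\Z^2:|y-z|\le\re^u\}.
\]
By~\eqref{eq:A} we can fix an integer $q\ge3$ with the following properties. The ball $B(z,u)$ lies within distance $\re^{u+q}/10$ of $z$. The ball $B(z,u+q-1)$ contains every point within distance $10\re^u$ of $z$, and contains $B(y,u)$ whenever $|y-z|\le10\re^u$.

The process $Y^z_t:=A(\tX_t-z)$ is a local martingale away from $0$, so it is a time change of reflected Brownian motion. Let $\ell_z(u,t)$ be its semimartingale local time at level $u\ge0$, which is jointly continuous, and put
\[
h_z(u,t):=\sqrt{\ell_z(u,t)}.
\]
If $z$ has not been visited by time $t$, then $h_z(0,t)=0$.

An \emph{annulus} is a set $\{\xi:u'<A(\xi-z)<u\}$ with $0\le u'<u\le\infty$. To it we attach the local martingale $\int\1{u'<Y^z<u}\,\ud Y^z$ and its Dambis--Dubins--Schwarz Brownian motion. If $Y^z$ is truncated to $[u',u]$ and run on the clock of this martingale, it becomes the Skorokhod reflection of that Brownian motion in $[u',u]$. An event is \emph{determined by} a family of annuli if it is measurable with respect to their Brownian motions. It is \emph{determined outside} a set if it is determined by finitely many pairwise disjoint annuli that do not meet the set.

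\begin{lemma}\label{lem:knight}
\begin{enumerate}[label=(\roman*)]
\item The Brownian motions attached to pairwise disjoint annuli are independent.
\item Let $G$ be determined outside a ball $B$, with $\Pr(G)>0$. Under $\Pr(\,\cdot\mid G)$, from any stopping time at which $\tX\in B$ until the next exit from $B$, the process $\tX$ is a Brownian motion on $\G$, conditionally on the past.
\end{enumerate}
\end{lemma}
\begin{proof}
The martingales of disjoint annuli have zero covariation, and their brackets diverge by recurrence. So (i) is Knight's theorem~\cite[Theorem~V.1.9]{ry}.

By It\^o's representation and a time change, a bounded functional of one of the Brownian motions is a constant plus a stochastic integral against the martingale of its annulus. Its conditional expectation given the past is therefore constant while $\tX$ is outside that annulus. A product of such processes over disjoint annuli is again a martingale. By a monotone class argument, the conditional probability of $G$ given the past is constant during each stay in $B$. This gives (ii).
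\end{proof}

Suppose that $\tX_0\notin B(z,u)$. The \emph{flow of $z$ from level $u$} is the process $Z(\ell,i)$, $\ell\ge0$, $0\le i\le u$, where $Z(\ell,i)$ is the value of $\ell_z(u-i,\cdot)$ at the moment when $\ell_z(u,\cdot)$ first exceeds $\ell$. We call $i$ the \emph{depth}, and write $H(a,i):=\sqrt{Z(a^2,i)}$. The flow up to depth $k$ is determined by the annulus between levels $u-k$ and $u$. At any time $t$ with $Y^z_t>u$ we have
\begin{equation}\label{eq:profile}
h_z(u-i,t)=H\bigl(h_z(u,t),i\bigr),\quad 0\le i\le u.
\end{equation}
By excursion theory and the second Ray--Knight theorem~\cite[Chapters~XI and~XII]{ry}, $\ell\mapsto Z(\ell,\cdot)$ is non-decreasing with stationary independent increments, and $Z(\ell,\cdot)$ is a squared Bessel process of dimension $0$ started at $\ell$. Thus $Z(\ell,\cdot)$ is a martingale, $\Pr(Z(\ell,i)=0)=\re^{-\ell/(2i)}$, and $H(a,\cdot)$ is a Brownian motion with drift $-1/(2H)$, absorbed at $0$. These facts hold exactly, down to the lattice scale.

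\subsection{Barrier estimates}

A \emph{barrier} with sign $\eps\in\{+1,-1\}$ is a continuous function $\beta:[0,k]\to[1,\infty)$ of the form
\[
\beta(i)=\beta(0)+\eps\bigl(2i+\gamma(i)\bigr),\quad\text{where }\gamma(0)=0\text{ and }|\gamma(i)-\gamma(i')|\le10\bigl(1+|i-i'|^{1/3}\bigr).
\]
For a path $H(a,\cdot)$, its \emph{distance to the barrier} is $D(i):=\eps(\beta(i)-H(a,i))$. The starting value in~\eqref{eq:profile} is random and may depend on the flow, so our basic estimate allows an arbitrary starting value in a unit interval.

\begin{lemma}\label{lem:ballot}
For $x,w\ge0$, let $\cB(x,w)$ be the event that, for some starting value, $x\le D(0)\le x+1$, $D\ge0$ on $[0,k]$, and $D(k)\le w$. If $a:=\beta(0)-\eps x\ge0$, then
\[
\Pr(\cB(x,w))\le C\Bigl(\frac{1+a}{\beta(k)}\Bigr)^{1/2}\,\frac{(1+x)^\theta(1+w)^2}{(1+k)^{3/2}}\,\re^{-2k-2\gamma(k)+2w-2x},
\]
where $\theta=1$ if $\eps=+1$, and $\theta=2$ if $\eps=-1$.
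\end{lemma}

The proof is in Appendix~\ref{sec:bessel}.

For second-moment arguments we confine the path to a tube. Let $L$ be a large integer and $\rho(i):=\min(i,L-i)$. Let $K_0$ be a large constant, and put $a_*:=K_0+2$. We use two linear barriers on $[0,L]$, each with a fixed starting value $a$ and a reference probability $p$.
\begin{itemize}
\item \emph{Ascending:} $\eps=+1$, and for a parameter $x\in[0,4\log L]$,
\[
a=a_*,\quad\beta(0)=a_*+x,\quad\beta(L)=2L-\log L+x,\quad p=(1+x)\re^{-2x-2L}.
\]
\item \emph{Descending:} $\eps=-1$, $x=0$, and
\[
a=\beta(0)=2(L+1)-\log(L+1),\quad\beta(L)=a_*,\quad p=L\re^{-2L}.
\]
\end{itemize}
In both cases $D(0)=x$ and $\gamma(i)=\gamma(L)i/L$, with $\gamma(L)=-\log L+O(1)$. The \emph{tube event} $E$ is that, for all $i,i'\in[0,L]$ with $|i-i'|\le1$,
\begin{equation}\label{eq:tube}
\rho(i)^{1/3}-K_0\le D(i)\le x\Bigl(1-\frac iL\Bigr)+K_0+\rho(i)^{2/3},\qquad|D(i)-D(i')|\le K_0+\rho(i)^{1/4}.
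\end{equation}
For $m\ge1$, let $E^{(m)}\supseteq E$ be the event that~\eqref{eq:tube} holds for $i,i'\le L-m$. It is the whole space if $m>L$.

\begin{lemma}\label{lem:tube}
The constant $K_0$ can be fixed so that the following hold for all large $L$.
\begin{enumerate}[label=(\roman*)]
\item $\Pr(E)\ge cp$, and, in the ascending case, $\Pr(E^{(m)})\le C\re^{Cm}p$.
\item Let $E_y,E_{y'}$ be the tube events, of the same type, for the flows of $y$ and $y'$ from a level $u\ge L$. Let $k=k(y,y')$ be the integer in $[0,L]$ nearest to $u-\log(1+|y-y'|)$. There is an event $E_{y,y'}\supseteq E_y\cap E_{y'}$, determined by disjoint annuli in $B(y,u)\cup B(y',u)$, with
\[
\Pr(E_{y,y'})\le Cp\,\Lambda_k\,\re^{-2(L-k)-\rho(k)^{1/3}}.
\]
Here $\Lambda_k=L$ in the descending case with $k\le L/2$, and $\Lambda_k=1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The lower bound in (i) is proved in Appendix~\ref{sec:bessel}. For $m\le L/2$, the upper bound is Lemma~\ref{lem:ballot} for the barrier $\beta+K_0$ on $[0,L-m]$, with $w=Cm$. For $m>L/2$ it is trivial.

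For (ii), write $\rho=\rho(k)$. Put $\bar\rho:=1+\rho+x$ if $k\le L/2$, and $\bar\rho:=1+\rho$ otherwise. Suppose first that $q\le k\le L-q$. The annulus of $y$ at depths $(0,k-q)$ and the annuli of $y$ and $y'$ at depths $(k+q,L)$ are disjoint. Define two kinds of event:
\begin{itemize}
\item $O_v$ is the event that the path of $y$ from $a$ has $D\ge-K_0$ on $[0,k-q]$ and $D(k-q)\in[v,v+1]$.
\item $I_y(v)$ is the event that the flow of $y$ from depth $k+q$, for some starting value, has $D(k+q)\ge v$, $D\ge-K_0$ on $[k+q,L]$, and $D(L)\le K_0$.
\end{itemize}
Set $\Delta:=C(1+\rho^{1/4})$ and $v':=\max\{\rho^{1/3},\,x-C(1+k)^{5/4}\}-C$. By~\eqref{eq:profile} and~\eqref{eq:tube}, if the constants are large enough then $E_y\cap E_{y'}$ is contained in
\[
E_{y,y'}:=I_{y'}(v')\cap\bigcup_{v\in\Z:\,-C\le v\le C\bar\rho}\bigl(O_v\cap I_y(v-\Delta)\bigr).
\]
Lemma~\ref{lem:ballot}, for the barrier $\beta+\eps K_0$, gives
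\begin{align*}
\Pr(O_v)&\le C\bar\rho^{\,C}\Bigl(\frac{1+a}{\beta(k)}\Bigr)^{1/2}\frac{1+x}{(1+k)^{3/2}}\,\re^{-2k-2\gamma(k)+2v-2x},\\
\Pr(I_y(v))&\le C(1+|v|)^3\re^{-2v}\,\iota_k,\qquad\iota_k:=\Bigl(\frac{\beta(k)}{\beta(L)}\Bigr)^{1/2}\frac{\re^{-2(L-k)-2\gamma(L)+2\gamma(k)}}{(1+L-k)^{3/2}}.
\end{align*}
Hence $\Pr(O_v)\Pr(I_y(v-\Delta))\le Cp\,\bar\rho^{\,C}\re^{2\Delta}$. Since $L^{j/L}\le C(1+j)$ for $0\le j\le L$, we also have $\iota_k\le C\bar\rho^{\,C}\Lambda_k\re^{-2(L-k)}$. By Lemma~\ref{lem:knight}(i),
\[
\Pr(E_{y,y'})\le Cp\,\Lambda_k\,\re^{-2(L-k)}\,\bar\rho^{\,C}(1+|v'|)^3\re^{2\Delta-2v'}.
\]
The claim follows because $\bar\rho\le C(1+|v'|)^4$ and $v'\ge\rho^{1/3}-C$.

If $k<q$, omit $O_v$ and take $v=x$. If $k>L-q$, omit the events $I_y$ and $I_{y'}$. The same estimates then apply.
\end{proof}

\subsection{From a cell to its centre}

We need to control local times at all points of a cell, without losing the polynomial factor in Lemma~\ref{lem:ballot}. The next lemma does this by transferring an extreme value at any point of the cell to the centre. The error is indexed by an integer $m$. Large values of $m$ are very unlikely, even given the flows $m+q$ levels further out.

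\begin{lemma}\label{lem:local}
There is a constant $C_1$ such that, for $z\in\Z^2$, $s\in\N$ and $b\ge0$, there are events $F_m=F_m(z,s,b)$, $m\in\N$, with $F_1$ the whole space, having the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is determined outside $B(z,s+m+q)$, then $\Pr(F_m\cap G)\le C\re^{-cm^4}\Pr(G)$.
\item Almost surely, the following holds for all $t\ge0$, $\eps=\pm1$ and $m_0\in\N$. If $\eps(h_y(u,t)-b)\ge0$ for some $y\in Q(z,s)$ and $u\in[s-1,s]$, then there is $m\ge m_0$ such that either $m=m_0$ or $F_m$ occurs, and
\[
\eps\bigl(h_z(u',t)-b\bigr)\ge-C_1m^3\quad\text{for all }u'\in[s,s+m+q].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in Q(z,s)$ and $u\in[s-1,s]$, the function $\max(A(\cdot-y),u)-\max(A(\cdot-z),s)$ is bounded by $C$. So Tanaka's formula gives
\begin{equation}\label{eq:tanaka}
\bigl|\ell_y(u,t)-\ell_z(s,t)+2N_{y,u}(t)\bigr|\le C,
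\end{equation}
where $N_{y,u}:=\int\1{Y^y>u}\,\ud Y^y-\int\1{Y^z>s}\,\ud Y^z$. Put $B_i:=B(z,s+q-1+i)$. Write $N_{y,u}=\sum_{i\ge0}N^i_{y,u}$, where $N^0$ is the part accumulated in $B_0$, and $N^i$ is the part accumulated in $B_i\setminus B_{i-1}$. The process $N^i$ moves only during \emph{$i$-sojourns}, each of which runs from a visit to the closure of $B_i$ until the next exit from $B_{i+1}$.

\emph{Step 1: chaining.} Fix $m$ and $G$ as in (i), work under $\Pr(\,\cdot\mid G)$, and let $i\le m$. By Lemma~\ref{lem:knight}(ii), $\tX$ is Brownian during $i$-sojourns. For two indices $(y,u)$ and $(y',u')$, put $\delta:=\re^{-s}|y-y'|+|u-u'|$. We claim that, from any starting point, the bracket of $N^i_{y,u}-N^i_{y',u'}$ gains at most $C\delta\re^{-2i}$ in expectation during one sojourn.

A sojourn has mean duration at most $C\re^{2(s+i)}$. For $i\ge1$, the integrand is at most $C\delta\re^{-s-2i}$ by~\eqref{eq:A}, which proves the claim. For $i=0$, the integrand is
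\[
\bigl[A'(\cdot-y)-A'(\cdot-y')\bigr]\1{A(\cdot-y')>u'}+A'(\cdot-y)\bigl[\1{A(\cdot-y)>u}-\1{A(\cdot-y')>u'}\bigr].
\]
It is always at most $C\re^{-s}$, which is enough if $\delta\ge c$. For small $\delta$, the first term is at most $C\delta\re^{-s}$. The second is supported where $|A(\cdot-y)-u|\le C\delta$, so its bracket is at most the integral of $\ell_y$ over an interval of levels of length $C\delta$. The mean local time gained at each such level during a sojourn is at most $C$. This proves the claim.

By Khasminskii's lemma, the bracket gained in one sojourn, divided by $C\delta\re^{-2i}$, has a conditional exponential moment at most $2$. So for $w\ge1$, the bracket after $n$ sojourns is at most $C\delta\re^{-2i}(n+w^2)$, except with probability $C\re^{-cw^2}$. By the exponential martingale inequality, with probability at least $1-C\re^{-cw^2}$,
\[
|N^i_{y,u}-N^i_{y',u'}|\le\sqrt\delta\,\re^{-i}w(\sqrt n+w)\quad\text{throughout the first $n$ sojourns.}
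\]
The index set has $2^{-l}$-nets of size $C8^l$. Apply the last bound to neighbouring points of successive nets, with $w+Cl$ in place of $w$, and sum over $l$. Since $N^i_{z,s}=0$ and $N^i_{y,u}$ is continuous in $u$, we get, with probability at least $1-C\re^{-cw^2}$,
\begin{equation}\label{eq:chain}
\sup_{y,u}|N^i_{y,u}|\le C\re^{-i}w(\sqrt n+w)\quad\text{throughout the first $n$ sojourns.}
\end{equation}

\emph{Step 2: the exceptional events.} Put $s_m:=s+m+q$. For an integer $v\ge0$ and a large constant $C_2$, let $F_{m,v}$ be the event that at least one of the following fails.
\begin{enumerate}[label=(\alph*)]
\item $|h_z(u,t)-v|\le4m^3$ for all $u\in[s-1,s_m]$ and all $t$ with $h_z(s_m,t)\in[v,v+1]$.
\item $|N^i_{y,u}(t)|\le C_2\re^{-i}m^2(v+m^3)$ for all $i\le m$, all $(y,u)$, and all $t$ with $h_z(s_m,t)\le v+1$.
\end{enumerate}
Statement (a) is determined by the annulus of $z$ below level $s_m$, so it is independent of $G$. At the times in question, the local time profile lies between $Z(v^2,\cdot)$ and $Z((v+1)^2,\cdot)+Z_0$. Here $Z$ is the flow from level $s_m$ after $Y^z$ first reaches that level, and $Z_0$ is the local time accumulated before then. By the first Ray--Knight theorem, $Z_0$ is dominated by a squared Bessel process of dimension $2$ started at $0$. The range of depths has length $m+q+1$, and the drift of $H$ is bounded while $H\ge1$. So Gaussian tail bounds show that (a) fails with probability at most $C\re^{-cm^5}$.

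Put $v_+:=v+4m^3$. If (a) holds, then at the times in (b) we have $\ell_z(s+q+i,t)\le v_+^2$. The number of $i$-sojourns begun by such a time is at most one plus a Poisson variable of mean $v_+^2/2$. It exceeds $v_+^2+1$ with probability at most $\re^{-cm^6}$. Applying~\eqref{eq:chain} with $n=v_+^2+1$ and $w=m^2$, for each $i\le m$, we obtain
\begin{equation}\label{eq:Fmv}
\Pr(F_{m,v}\mid G)\le C\re^{-cm^4}.
\end{equation}
For $m\ge2$, let $F_m$ be the union of the $F_{m,v}$ over $|v-b|\le C_1m^3+1$. Then (i) follows from~\eqref{eq:Fmv}.

\emph{Step 3: proof of (ii).} Local times are continuous, non-decreasing and unbounded in $t$. By decreasing $t$ if $\eps=+1$, and increasing it if $\eps=-1$, we may assume that $h_y(u,t)=b$.

Put $v_m:=\lfloor h_z(s_m,t)\rfloor$, which vanishes for large $m$. By~\eqref{eq:Fmv} and the Borel--Cantelli lemma, there is a least $m\ge m_0$ such that $F_{m',v_{m'}}$ does not occur for any $m'>m$. Write $h:=h_z(s,t)$. By (a), $|v_{m'}-h|\le4m'^3$ for all $m'>m$. Use (b) for $N^i$ with $m'=\max(i,m+1)$, and sum over $i$. Then~\eqref{eq:tanaka} gives
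\[
|b^2-h^2|\le Cm^2(h+m^3),
\]
and hence $|b-h|\le Cm^3$. By (a) with $m'=m+1$, we get $|h_z(u',t)-b|\le C_1m^3$ for all $u'\in[s,s_m]$, for a suitable $C_1$. If $m>m_0$, then $F_{m,v_m}$ occurs and $|v_m-b|\le C_1m^3+1$, so $F_m$ occurs.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Throughout this section, $\alpha(u):=2u-\log u$. We use repeatedly that additional past can only hasten extinction: if the walk restarted at some time, with all food restored, makes $M$ consecutive steps without a meal, then so does the original walk.

\subsection{Early extinction is unlikely}

We first show that a cell in which all local times are below $\alpha$ contains enough food. Let $c_0>0$ be a small constant, fixed in the next proof. Call the cell $Q(z,u)$ \emph{lean} for a set $U\subseteq\Z^2$ if, from some site of the cell, simple random walk hits $U\cap Q(z,u)$ within $3\lceil\re^{2u}\rceil$ steps with probability less than $c_0$. A cell that is lean for $U$ is lean for every subset of $U$.

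For $u'\le u$, let $\cV(z,u,u')$ be the set of $y\in Q(z,u)$ that are not visited before $h_y(u',\cdot)$ exceeds $\alpha(u')$.

\begin{proposition}\label{prop:food}
Let $u'$ be a large integer, and let $u=u'+j$ for an integer $j\ge0$. Suppose that $\tX_0$ lies outside $\bigcup_{y\in Q(z,u)}B(y,u')$, and that $G$ is determined outside this set. Then
\[
\Pr\bigl(\{Q(z,u)\text{ is lean for }\cV(z,u,u')\}\cap G\bigr)\le C\exp\{-c\re^{2j}\}\,\Pr(G).
\]
\end{proposition}
\begin{proof}
We may assume that $j$ is large. Choose $\nu\ge c\re^{2j}$ points $z_i$ such that the cells $Q_i:=Q(z_i,u')$ lie in $Q(z,u)$ and the balls $B(z_i,u'+q)$ are disjoint.

Put $L:=u'-1$. For $y\in Q_i$, let $E_y$ be the descending tube event for the flow of $y$ from level $u'$; its starting value is $\alpha(u')$. Let $E^0_y$ be the event that $E_y$ occurs and the path has been absorbed at $0$ by level $1/2$. Then $\Pr(E_y^0)\ge cp$, and $y\in\cV:=\cV(z,u,u')$ on $E^0_y$. Define
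\[
W_i:=\sum_{y\in Q_i}\1{E^0_y},\qquad W_i':=\sum_{y,y'\in Q_i}\bigl(1+k(y,y')\bigr)\1{E_{y,y'}}.
\]
For given $y$, at most $C\re^{2(L-k)}$ sites $y'$ have $k(y,y')=k$. So Lemma~\ref{lem:tube} gives $\Exp W_i\ge cL$ and $\Exp W_i'\le CL^2$.

Put $n':=\lceil\re^{2u'}\rceil$. Let $\pi_i$ be the minimum, over starting sites in $Q_i$, of the probability that an independent walk hits $\cV$ within $2n'$ steps. Let $N$ be the number of times in $[n',2n']$ at which that walk is in $\{y\in Q_i:E_y^0\text{ occurs}\}$. The Green function of the walk up to time $n'$, between $y$ and $y'$, is at most $C(1+k(y,y'))$. So, given $\tX$, the local limit theorem shows that $N$ has mean at least $cW_i$ and second moment at most $CW_i'$. Since $\1{N>0}\ge2\vartheta N-\vartheta^2N^2$ for every $\vartheta>0$, we have
\[
\pi_i\ge\Xi_i:=2c\vartheta W_i-C\vartheta^2W_i'.
\]
Taking $\vartheta$ to be a small multiple of $1/L$ gives $\Exp\Xi_i\ge c'$, for an absolute constant $c'>0$.

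The variables $\Xi_i$ need not be independent. However, each is a linear combination of indicators of events determined by disjoint annuli in $B(z_i,u'+q)$. On expanding the product below, Lemma~\ref{lem:knight}(i) applies to every term. As $\re^{-\pi_i}\le1-\pi_i/2\le1-\Xi_i/2$, we get
\[
\Exp\bigl[\re^{-\sum_i\pi_i};G\bigr]\le\Exp\Bigl[\prod_i(1-\Xi_i/2);G\Bigr]=\Pr(G)\prod_i(1-\Exp\Xi_i/2)\le\re^{-c'\nu/2}\Pr(G).
\]
Hence $\sum_i\pi_i\ge c'\nu/4$, except on an event of conditional probability at most $\re^{-c'\nu/4}$ given $G$.

From any site of $Q(z,u)$, a walk is in $Q_i$ after $\lceil\re^{2u}\rceil$ steps with probability at least $c\re^{-2j}$. So when $\sum_i\pi_i\ge c'\nu/4$, it hits $\cV$ within $3\lceil\re^{2u}\rceil$ steps with probability bounded below by an absolute constant. We take this constant as $c_0$.
\end{proof}

For the rest of this subsection, $s$ is a large integer and $1\le K\le3\log s$. Let $T$ be the largest integer with $K+2T-\log(1+T)\le\alpha(s)$, and set
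\[
S:=s+T,\qquad J:=\lceil\log s\rceil,\qquad R:=\re^{S+2q},\qquad n_1:=\lfloor\re^{2S}\rfloor.
\]
Note that $2S=4s-K+O(1)$. For each integer level $u\le S$, fix a maximal $\re^u$-separated subset $\Gamma_u$ of $Q(0,S)$. The cells $Q(z,u)$, $z\in\Gamma_u$, cover $Q(0,S)$ with bounded overlap, and $|\Gamma_u|\le C\re^{2(S-u)}$. Call such a cell \emph{interior} if it is contained in $Q(0,S)$.

\begin{proposition}\label{prop:environment}
There is a constant $C_3$ such that, if $|X_0|\ge R$, the following hold with probability at least $1-CK\re^{-2K}$. No interior cell of level $s$ is lean for $\cU_{n_1}$, and at most $s^{C_3}$ interior cells of level $s-J$ are lean for $\cU_{n_1}$.
\end{proposition}
\begin{proof}
Let $\tau$ be the first time $t\ge2\re^{2S}$ at which $|\tX_t|\ge R$. With probability at least $1/2$, independently of $X$, the first $n_1$ steps are completed by time $2\re^{2S}$. It therefore suffices to prove the statement for the set of sites unvisited at time $\tau$. All local times in this proof are evaluated at $\tau$.

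\emph{Step 1: a single centre.} Put $\varrho(i):=\min(i,|T-i|)$, and define the barrier
\[
\beta(i):=K+2i-\log(1+i)+\varrho(i)^{1/3},\qquad0\le i\le S-1.
\]
For $i<0$, put $\beta(i):=K$ and $\varrho(i):=0$. Let $z\in Q(0,S)$, let $k\le S-1$ be an integer, possibly negative, and let $w\ge0$. We claim that the event
\[
\bigl\{h_z(S-i)\le\beta(i)\text{ for }0\le i\le k,\ \ h_z(S-k)\ge\beta(k)-w\bigr\}
\]
is contained in an event $G(z,k,w)$, determined outside $B(z,S-k)$, with
\begin{equation}\label{eq:G}
\Pr(G(z,k,w))\le CK\re^{-2K}\,\re^{-2k-2\varrho(k)^{1/3}+3w}.
\end{equation}

Consider a level $u\ge S$. By~\eqref{eq:A}, the bracket that $Y^z$ accumulates above level $u$ by time $2\re^{2S}$ is at most $C$. After that time, $\tau$ occurs before $Y^z$ exceeds $S+C$. So $\ell_z(u)$ is at most the local time at $u$ of the reflected Brownian motion of the annulus $(u,\infty)$, at its first visit to $[S+C,\infty)$ after time $C$. Call this variable $\Theta_u$. It is determined outside $B(z,u)$, and $\Pr(\Theta_u\ge r)\le C\re^{-cr}$.

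For $k<0$ we can take $G(z,k,w):=\{\Theta_{S-k}\ge(K-w)_+^2\}$. For $k\ge0$, by~\eqref{eq:profile}, we can take the union over integers $x\in[0,K]$ of $\{\Theta_S\ge(K-x-1)_+^2\}\cap\cB(x,w)$, where $\cB$ refers to the flow of $z$ from level $S$. The two events in this intersection are independent. In Lemma~\ref{lem:ballot}, the powers of $1+k$ cancel, because $\beta(k)\ge c(1+k)$ and $\re^{-2\gamma(k)}=(1+k)^2\re^{-2\varrho(k)^{1/3}}$. Finally,
\[
\sum_{0\le x\le K}\re^{-c(K-x)^2}(1+K-x)^{1/2}(1+x)\re^{-2x}\le CK\re^{-2K},
\]
and~\eqref{eq:G} follows.

\emph{Step 2: all centres.} Let $\cA$ be the event that $h_y(S-i)<\beta(i)$ for all $y\in Q(0,S)$ and $0\le i\le S-1$. If $\cA$ fails, let $k$ be the least integer for which it fails at some $i\in[k,k+1]$ and some $y$. Choose $z\in\Gamma_{S-k}$ with $y\in Q(z,S-k)$, and apply Lemma~\ref{lem:local} to this cell, with $b=\min_{[k,k+1]}\beta$ and $m_0=1$. By the minimality of $k$, there is an $m$ such that $F_m$ and $G(z,k-m-q,Cm^3)$ both occur. Hence
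\[
\Pr(\cA^{\mathrm c})\le CK\re^{-2K}\sum_{k\ge0}\sum_{m\ge1}\re^{2k}\,\re^{-2k-2\varrho(k)^{1/3}+Cm^3}\,\re^{-cm^4}\le CK\re^{-2K}.
\]

\emph{Step 3: cells of level $s$.} Call $y$ \emph{hot at level $u$} if $h_y(u)\ge\alpha(u)$. If no site of $Q(z,u)$ is hot at level $u'$, then every site of $\cV(z,u,u')$ is unvisited at time $\tau$. In that case, if $Q(z,u)$ is lean for the unvisited set, it is lean for $\cV(z,u,u')$.

By Proposition~\ref{prop:food}, the probability that some interior cell of level $s$ is lean, but has no hot site at level $s-J$, is at most $C\re^{2S}\re^{-cs^2}$. This is negligible.

On $\cA$, no site of $Q(0,S)$ is hot at level $s$, since $\beta(T)\le\alpha(s)$. So for any other lean interior cell $Q(z,s)$ there is a least $j\in\{1,\ldots,J\}$ such that it contains a hot site at level $s-j$. The cell is then lean for $\cV(z,s,s-j+1)$. The hot site lies in $Q(z',s-j)$ for some $z'\in\Gamma_{s-j}$, and each $z'$ is compatible with at most $C$ choices of $z$.

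Apply Lemma~\ref{lem:local} to $Q(z',s-j)$, with $b=\alpha(s-j)$ and $m_0=j$. For some $m\ge j$, the event $G(z',T+j-m-q,Cm^3)$ occurs, and either $m=j$ or $F_m$ occurs. When $m=j$, this event $G$ is determined outside $B(z',s+q)$, which contains $B(y,s)$ for every $y\in Q(z,s)$. So Proposition~\ref{prop:food} applies to it. By~\eqref{eq:G}, the probability that $\cA$ occurs and such a cell exists is at most
\[
CK\re^{-2K}\sum_{j\ge1}\Bigl(\re^{Cj^3}\exp\{-c\re^{2j}\}+\sum_{m>j}\re^{Cm^3-cm^4}\Bigr)\le CK\re^{-2K}.
\]

\emph{Step 4: cells of level $s-J$.} As in Step 3, except with probability $C\re^{2S}\re^{-cs^2}$, every lean interior cell of level $s-J$ contains a hot site at level $s-2J$. Suppose that $\cA$ occurs and that $Q(z',s-2J)$, with $z'\in\Gamma_{s-2J}$, contains such a site. By Lemma~\ref{lem:local} with $m_0=1$, there is an $m$ such that $F_m$ and $G(z',T+2J-m-q,C(J+m^3))$ both occur. So the expected number of these $z'$, on $\cA$, is at most $CK\re^{-2K}\re^{CJ}$. Each of their cells meets at most $C$ cells of level $s-J$. Markov's inequality completes the proof.
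\end{proof}

\begin{proof}[Proof of the upper bound in~\eqref{eq:small}]
Let $C_4$ be a large constant, and let $s$ be the largest integer with $C_4\re^{2s}\log s\le M$. Then $\re^{4s}$ is comparable to $n_M$. We may assume that $t$ is small, and we take $K=\log(1/t)-C$, with $C$ chosen so that $n:=\lfloor n_1/2\rfloor\ge t\,n_M$. Then $1\le K\le3\log s$.

Let $\psi_k(y)$ be the probability that the walk started at $y$ makes, among its first $k$ steps, $M$ consecutive steps inside $Q(0,S-1)$ without reaching a new site. We first show that
\begin{equation}\label{eq:psi}
\psi_{n_1}(y)\le CK\re^{-2K}\quad\text{for }|y|\ge R.
\end{equation}

Divide time into blocks of $M':=\lfloor M/2\rfloor$ steps. A block starting at step $k$ is \emph{fatal} if, during it, the walk stays in $Q(0,S-1)$ and avoids $\cU_k$. The event in~\eqref{eq:psi} requires a fatal block. Let $\sigma$ be the first $k$ for which the conclusion of Proposition~\ref{prop:environment} fails with $\cU_k$ in place of $\cU_{n_1}$. Then $\Pr(\sigma\le n_1)\le CK\re^{-2K}$.

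Consider a block starting at a step $k<\sigma$. Since no interior cell of level $s$ is lean, its conditional probability of being fatal is at most
\[
(1-c_0)^{\lfloor M'/(3\lceil\re^{2s}\rceil)\rfloor}\le s^{-C_3-10},
\]
provided that $C_4$ is large. Call the block \emph{exposed} if some interior cell of level $s-J$ that is lean for $\cU_k$ comes within distance $s\sqrt M$ of $X_k$. A block that is not exposed is fatal with conditional probability at most $C\re^{-cs^2}$. Indeed, the walk must either travel distance $s\sqrt M$, or miss $\cU_k$ in each of at least $cs^2$ periods of length $3\lceil\re^{2(s-J)}\rceil$ that start in cells that are not lean.

At most $s^{C_3}$ interior cells of level $s-J$ become lean before $\sigma$, and each does so at a stopping time. The $l$th block after that time starts within distance $s\sqrt M$ of the cell with conditional probability at most $Cs^2/l$. So the expected number of exposed blocks before $\min(\sigma,n_1)$ is at most $Cs^{C_3+3}$. The expected number of fatal blocks before that time is therefore at most $Cs^{-7}+Cn_1\re^{-cs^2}\le CK\re^{-2K}$. This proves~\eqref{eq:psi}.

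It remains to sum over the location of extinction. The probability that some $M$ consecutive steps among the first $n$ have diameter greater than $\re^{S-2}$ is at most $Cn\exp\{-c\re^{2S}/M\}$, which is negligible. Otherwise, on $\{\lambda_M\le n\}$, the last $M$ steps of life lie in $Q(z,S-1)$ for at least $c\re^{2S}$ sites $z$. By translation invariance,
\[
\Pr(\lambda_M\le n)\le C\re^{-2S}\sum_{y\in\Z^2}\psi_n(y)+CK\re^{-2K}.
\]
For $|y|>R+1$, stop the walk when it first comes within distance $R+1$ of the origin, and apply~\eqref{eq:psi}. The probabilities of coming this close within $n$ steps sum over $y$ to at most $C\re^{2S}$.

For the other $y$, fix $y_0$ with $R\le|y_0|\le R+1$. The walk from $y_0$ is at $y$ at step $n-1$ or $n$ with probability at least $c\re^{-2S}$. Hence $\sum_{|y|\le R+1}\psi_n(y)\le C\re^{2S}\psi_{n_1}(y_0)$. We conclude that $\Pr(\lambda_M\le n)\le CK\re^{-2K}\le Ct^2\log(1/t)$.
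\end{proof}

\subsection{Building a trap}

Let $s$ be a large integer, and put $s':=s-q$. Call a cell $Q(z,s')$ \emph{barren} if its unvisited sites are contained in a union of at most $s$ Euclidean discs of radius $2\re^{s/2}$.

\begin{proposition}\label{prop:trap}
For $0\le x\le3\log s$, with probability at least $c(1+x)\re^{-2x}$ some cell $Q(z,s')$ is barren after at most $C\re^{4s-x}$ steps.
\end{proposition}
\begin{proof}
Let $K$ be a large constant, to be fixed in Step 3; until then, $c$ and $C$ do not depend on it. Let $T$ be the least integer with $2T-\log T+x\ge\alpha(s)+K$, and put $S:=s+T$. For fixed $K$ we have $2S=4s-x+O(1)$.

Let $\Gamma$ be a maximal $\re^s$-separated subset of $Q(0,S)$. By translation invariance, we may assume that $\re^{S+2q}\le|X_0|\le2\re^{S+2q}$. For $z\in\Gamma$, let $E_z$ be the ascending tube event, with $L=T$ and parameter $x$, for the flow of $z$ from level $S$. Let $t_z$ be the time at which $h_z(S,\cdot)$ first exceeds $a_*$. We fix $z$ in Steps 1--4, and evaluate all local times at $t_z$.

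Define a barrier, indexed by level rather than depth, by
\[
\beta_*(u):=2u-\log(1+u)-\min(u,s'-u)^{1/3}+3,\qquad0\le u\le s'.
\]
Then $i\mapsto\beta_*(s'-i)$ is a barrier with sign $-1$, and $\beta_*(u)\ge c(1+u)$.

\emph{Step 1: the top level.} Let $\cA_z$ be the event that $h_y(s')>b:=\beta_*(s')+K/2$ for all $y\in Q(z,s')$. If $\cA_z$ fails, Lemma~\ref{lem:local} provides an $m$ such that $F_m(z,s',b)$ occurs and $h_z(s+m)\le b+C_1m^3$. On $E_z$ we have $h_z(s+m)\ge\alpha(s)+K-Cm$ for $m\le T$, and so $m\ge cK^{1/3}$. The event $E_z^{(m)}$ is determined outside $B(z,s+m)$. Hence, by Lemma~\ref{lem:tube}(i),
\begin{equation}\label{eq:top}
\Pr(E_z\setminus\cA_z)\le Cp\sum_{m\ge cK^{1/3}}\re^{Cm-cm^4}.
\end{equation}

\emph{Step 2: holes.} For $1\le j\le s'$, let $\Gamma'_j$ be a maximal $\re^j$-separated subset of $Q(z,s')$. Say that $y\in Q(z,s')$ \emph{crosses at $j$} if $h_y(u)\le\beta_*(u)$ for some $u\in[j-1,j]$. Call $z'\in\Gamma'_j$ a \emph{$j$-hole} if some site of $Q(z',j)$ crosses at $j$, while $h_{z'}\ge\beta_*$ on $[j,s']$. Let $N_j$ be the number of $j$-holes.

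On $\cA_z$, every unvisited site $y\in Q(z,s')$ lies within distance $2\re^j$ of a $j$-hole, for some $j$. Indeed, $y$ crosses at $1$, because $h_y(0)=0$. If a site crosses at $j$, take a point of $\Gamma'_j$ within distance $\re^j$ of it. Either that point is a $j$-hole, or it crosses at some $j'>j$, and we repeat the argument. On $\cA_z$, the second alternative cannot occur for $j=s'$. The total distance moved is at most $\sum_{i\le j}\re^i\le2\re^j$.

Suppose that $E_z\cap\cA_z$ occurs and that $z'$ is a $j$-hole. Apply Lemma~\ref{lem:local} to $Q(z',j)$, with $b_j:=\max_{[j-1,j]}\beta_*$. For some $m$, the event $F_m(z',j,b_j)$ occurs and $h_{z'}\le b_j+C_1m^3$ on $[j,j+m+q]$. There are two cases.

If $j+m+q\le s'$, then the flow of $z'$ from level $s'$ starts at distance at least $K/2$ from the barrier. It stays above the barrier down to level $j+m+q$, where its distance is at most $Cm^3$. This is an event for an annulus inside $B(z,s)$, so it is independent of $E_z$. By Lemma~\ref{lem:ballot}, summed over the starting distance, its probability is at most
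\[
C\re^{-K/2}\Bigl(\frac{1+s'}{1+j}\Bigr)^{5/2}(1+s'-j)^{-3/2}\,\re^{-2(s'-j)-2\min(j,s'-j)^{1/3}+Cm^3}.
\]
The event $F_m$ contributes a further factor $C\re^{-cm^4}$. Since $|\Gamma_j'|\le C\re^{2(s'-j)}$, the sum over $m$, $z'$ and $j\ge s'/2$ is at most $C\re^{-K/2}p$. The sum over $m$, $z'$ and $j<s'/2$ is at most $C\re^{-K/2}sp$.

If $j+m+q>s'$, then $\beta_*(s')+K/2<h_{z'}(s')\le b_j+C_1m^3$, which forces $m\ge cK^{1/3}$. For given $m$, there are at most $C\re^{2m}$ such pairs $(j,z')$. The event $E_z^{(m+q)}$ is determined outside $B(z',j+m+q)$. So the total contribution of this case is bounded by an expression of the same form as~\eqref{eq:top}.

\emph{Step 3: the cell is barren.} By Steps 1 and 2, there is $\delta(K)$, tending to $0$ as $K\to\infty$, such that for all large $s$,
\[
\Pr(E_z\setminus\cA_z)+\Exp\Bigl[\sum_{j\ge s'/2}N_j+\frac1s\sum_{j<s'/2}N_j\,;\,E_z\cap\cA_z\Bigr]\le\delta(K)\,p.
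\]
If $\cA_z$ occurs and the random variable in this expectation is less than $1$, then $Q(z,s')$ is barren. Since $\Pr(E_z)\ge cp$, we can fix $K$ so that, given $E_z$, the cell is barren at time $t_z$ with probability at least $9/10$.

\emph{Step 4: the number of steps.} Put
\[
\cJ(t):=\int_0^\infty\re^{2u}\ell_z(u,t)\,\ud u=\int_0^t\re^{2Y^z}\,\ud\langle Y^z\rangle.
\]
We bound the contributions of three ranges of levels to $\cJ(t_z)$.
\begin{itemize}
\item The contribution of $u\ge S$ is independent of $E_z$, and is at most $C\re^{2S}$ with probability at least $9/10$.
\item On $E_z$ we have $h_z(S-i)\le C(1+i)^{5/4}$ for $i\le T$, by~\eqref{eq:tube}. So the levels $s\le u\le S$ contribute at most $C\re^{2S}$.
\item Given $E_z$, the levels $u\le s$ contribute at most $CT^2\re^{2s}=o(\re^{2S})$ in expectation, by the martingale property of the flow.
\end{itemize}
Thus $\cJ(t_z)\le C\re^{2S}$ with conditional probability at least $4/5$, given $E_z$.

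On the other hand, at every vertex outside a fixed finite neighbourhood of $z$, there is an incident edge on which $\re^{A(\cdot-z)}|A'(\cdot-z)|\ge c$. So in every $C$ steps of the walk, $\cJ$ gains at least $c$ with conditional probability at least $c$. Hence the value of $\cJ$ at step $n$ is less than $cn$ with probability at most $C\re^{-cn}$. For $n=C_5\re^{2S}$ this probability is $o(p)$. So, for a large constant $C_5$, the time $t_z$ precedes step $C_5\re^{2S}$ with conditional probability at least $3/4$, given $E_z$.

\emph{Step 5: the second moment.} Let $W$ be the number of $z\in\Gamma$ such that $E_z$ occurs and $Q(z,s')$ is barren by step $C_5\re^{2S}$. Steps 3 and 4 give $\Exp W\ge c\re^{2T}p$. For given $z$, at most $C\re^{2(T-k)}$ points $z'\in\Gamma$ have $k(z,z')=k$. So Lemma~\ref{lem:tube}(ii) gives
\[
\Exp[W^2]\le C\re^{2T}p\sum_{k=0}^T\re^{-\rho(k)^{1/3}}\le C\re^{2T}p.
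\]
Therefore $\Pr(W>0)\ge c\re^{2T}p=c(1+x)\re^{-2x}$.
\end{proof}

\begin{lemma}\label{lem:attempts}
There is $c_1>0$ such that the following holds for large $s$ and $M\le c_1\re^{2s}\log s$. If the walk is in a barren cell at a stopping time $\sigma$, then $\lambda_M\le\sigma+\re^{3s}$ with conditional probability at least $1/2$.
\end{lemma}
\begin{proof}
Let the cell be $Q(z,s')$, and put $r:=\re^{s'}$. Let $\Omega$ be the set of its sites visited by step $\sigma$, and let $z_1,z_2,\ldots$ be the centres of the discs in the definition of barren. Let $\chi$ be $0$ on $[0,2\re^{s/2}]$ and $1$ on $[\re^{3s/4},\infty)$, and interpolate linearly in the logarithm of the argument in between. Define
\[
\varphi(y):=(1-|y-z|/r)_+\,\min_i\chi(|y-z_i|),
\]
with an empty minimum equal to $1$. Then $\varphi$ is supported on $\Omega$, and $0\le\varphi\le1$. Each function $\chi(|\cdot-z_i|)$ has Dirichlet energy at most $C/s$, and there are at most $s$ of them, so $\varphi$ has energy at most $C$. Also $\|\varphi\|_2^2\ge cr^2$, since $s\,\re^{3s/2}=o(r^2)$.

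Let $P_\Omega$ be the transition matrix of the walk killed outside $\Omega$. Then $\langle\varphi,P_\Omega\varphi\rangle\ge(1-Cr^{-2})\|\varphi\|_2^2$. Let $n\in\{M,M+1\}$ be even. By Jensen's inequality for the spectral measure,
\[
\sum_{y\in\Omega}\Pr_y(X_1,\ldots,X_M\in\Omega)\ge\langle\varphi,P_\Omega^n\varphi\rangle\ge cr^2\re^{-Cn/r^2}\ge cr^2s^{-1/2},
\]
if $c_1$ is small. One parity class of sites carries at least half of this sum.

An \emph{attempt} starts in the cell. The walk first makes $\lceil r^2\rceil$ or $\lceil r^2\rceil+1$ steps, whichever brings it to that parity class. The attempt succeeds if the next $M$ steps stay in $\Omega$. By the local limit theorem, it succeeds with conditional probability at least $cs^{-1/2}$, and success implies extinction. After each attempt, wait until the walk is in the cell again, and start another.

An attempt stays within distance $sr$ of $z$, except with probability $C\exp\{-cs^2/\log s\}$. From within that distance, optional stopping for $A(X-z)$ shows that the walk returns to the cell before leaving $B(z,7s/5)$ with probability at least $1-Cs^{-1}\log s$. So, with probability tending to $1$, the first $\lceil s^{3/4}\rceil$ attempts are completed inside $B(z,7s/5)$, and one of them succeeds. Also with probability tending to $1$, the walk leaves this ball within $\re^{3s}$ steps.
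\end{proof}

\begin{proof}[Proof of the lower bound in~\eqref{eq:small}]
Let $s$ be the least integer with $M\le c_1\re^{2s}\log s$. Again $\re^{4s}$ is comparable to $n_M$. Take $x=\log(1/t)+C$, which lies in $[0,3\log s]$.

Let $\sigma$ be the first step at which some cell of level $s'$ is barren. No cell is barren at time $0$, so at step $\sigma$ the walk is in a barren cell. By Proposition~\ref{prop:trap} and Lemma~\ref{lem:attempts}, with probability at least $c(1+x)\re^{-2x}$ we have $\lambda_M\le C\re^{4s-x}+\re^{3s}$. This bound is at most $t\,n_M$ if the constant in the definition of $x$ is large enough.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have proved~\eqref{eq:small}. Restarting the walk at step $n$ shows that $\Pr(\lambda_M>n+n')\le\Pr(\lambda_M>n)\Pr(\lambda_M>n')$. Since $\Pr(\lambda_M\le n_M/2)\ge c$, this gives~\eqref{eq:large}, and hence the upper bounds on the mean and standard deviation.

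For a small fixed $t$, \eqref{eq:small} shows that both $\Pr(\lambda_M\le t\,n_M)$ and $\Pr(\lambda_M>2t\,n_M)$ are bounded away from $0$. This gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The first statement is immediate from Theorem~\ref{thm:main}. The second follows because $|\cR_n|\sim\pi n/\log n$ almost surely~\cite{de}.

For the third, note that planar Brownian motion is bounded, and bounded away from its starting point, on each time interval $[\delta,1/\delta]$. Combine this with Donsker's theorem and the first statement.

For the last, $\max_{k\le n}V(k)>M$ if and only if $\lambda_M\le n+M$. If $M\sim x\sqrt n\log\log n$ for a fixed $x>0$, then $(n+M)/n_M\to x^{-2}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The function $g(x):=x^{-4}\log x$ is decreasing on $[2,\infty)$. So the series in the theorem converges if and only if $\sum_kg(f(2^k))$ does. Note also that $\sum_{k\ge4}g(\sqrt k)<\infty$.

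Suppose that the series converges. For large $k$, put $x_k:=\min(f(2^k),\sqrt k)$ and $M_k:=\lfloor x_k2^{k/2}\log\log2^k\rfloor$. If $V(n)>f(n)\sqrt n\log\log n$ for some $n\in[2^k,2^{k+1}]$, then $\lambda_{M_k}\le2^{k+2}$. The ratio $2^{k+2}/n_{M_k}$ is comparable to $x_k^{-2}\ge1/k$, so by~\eqref{eq:small} this event has probability at most $Cg(x_k)$. These bounds are summable, and the first Borel--Cantelli lemma applies.

Suppose that the series diverges, and put $x_k:=f(2^{k+1})$. The sum of $g(x_k)$ over those $k$ with $x_k\le\sqrt k$ also diverges. For such $k$, put $M_k:=\lceil x_k2^{(k+1)/2}\log\log2^{k+1}\rceil$. Consider the event that the walk restarted at step $2^k$, with capacity $M_k$ and all food restored, has lifetime at most $2^k$. These events are independent, and by~\eqref{eq:small} they have probabilities at least $cg(x_k)$. So infinitely many of them occur, almost surely. The $k$th event implies that $V(n)>M_k\ge f(n)\sqrt n\log\log n$ for some $n\in[2^k,2^{k+1}]$.
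\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Several natural questions remain open.
\begin{itemize}
\item We conjecture that $\lambda_M/n_M$ converges in law. By Theorem~\ref{thm:main}, every subsequential limit is supported on $(0,\infty)$, is non-degenerate, and has distribution function comparable to $t^2\log(1/t)$ near $0$. In particular it is not exponential, in contrast to the confined-space limit of~\cite{wg}. Identifying the limit would presumably require the law of the principal Dirichlet eigenvalue of the best trap.
\item The proof of Proposition~\ref{prop:trap} suggests that the fatal region has radius of order $(M/\log\log M)^{1/2}$ and still contains of order $\log M$ clusters of food. It would be interesting to prove a limit theorem for the environment seen by the walker at extinction.
\item If food regenerates, as in~\cite{cbr,bb}, old visits cease to count. One may ask how the lifetime changes as the regeneration time decreases from $n_M$ to $M$.
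\end{itemize}

\appendix
\section{Estimates for the Bessel process of dimension zero}\label{sec:bessel}

Let $W$ be a Brownian motion started at $a>0$. By Girsanov's theorem, on the event $\{H(a,k)>0\}$ the law of $H(a,\cdot)$ on $[0,k]$ has density
\begin{equation}\label{eq:girsanov}
\Bigl(\frac a{W_k}\Bigr)^{1/2}\exp\Bigl\{-\frac38\int_0^kW_i^{-2}\,\ud i\Bigr\}\,\1{W>0\text{ on }[0,k]}
\end{equation}
with respect to the law of $W$. We also use the following moving-boundary estimate for a standard Brownian motion $\omega$ started at $0$:
\begin{equation}\label{eq:uchiyama}
\Pr\bigl(\omega_i\le x+10\,i^{1/3}\text{ for all }i\le k\bigr)\le Cx(1+k)^{-1/2},\quad\text{for }x\ge1.
\end{equation}
The case $x=1$ is a special case of a result of Uchiyama~\cite{uchiyama}, since $\int_1^\infty i^{1/3}i^{-3/2}\,\ud i<\infty$. The general case follows by scaling time by $x^2$.

\begin{proof}[Proof of Lemma~\ref{lem:ballot}]
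\emph{A fixed starting value.} We first prove the bound, with $\theta=1$, for a deterministic starting value with $D(0)\in[x,x+1]$.

If $\eps=+1$ and $\beta(k)-w<1$, then $w\ge\beta(k)-1\ge x+2k+\gamma(k)-1$. The right-hand side is then bounded below by a positive constant, and there is nothing to prove. In all other cases, the event forces $H(k)\ge\max\{1,\beta(k)/(1+w)\}$. So the density~\eqref{eq:girsanov} is at most $\{(1+a)(1+w)/\beta(k)\}^{1/2}$ on it.

Now change measure so that $W_i=W_0+\eps(2i+\omega_i)$, with $\omega$ a standard Brownian motion. Then $D(i)=D(0)+\gamma(i)-\omega_i$, and the likelihood ratio is
\[
\re^{-2k-2\omega_k}=\re^{-2k-2\gamma(k)+2D(k)-2D(0)}.
\]
Suppose that $D\ge0$ on $[0,k]$ and $D(k)\in[n,n+1]$. For $i\le k/3$, we then have
\[
\omega_i\le x+11+10\,i^{1/3}\quad\text{and}\quad\omega_{k-i}-\omega_k\le n+11+10\,i^{1/3}.
\]
Given the increments of $\omega$ on the outer thirds of $[0,k]$, its increment over the middle third must lie in a prescribed unit interval. By~\eqref{eq:uchiyama}, these three requirements have joint probability at most $C(1+x)(1+n)(1+k)^{-3/2}$. Summing over integers $n\le w$ gives the bound.

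\emph{A variable starting value.} Let $\ell$ range over an interval $[\ell_1,\ell_2]$, and let $\ell_*$ be the first value for which $\sqrt{Z(\ell,\cdot)}$ satisfies the conditions of $\cB(x,w)$. It is a stopping time for the flow. The conditions define a closed set of paths, so they hold at $\ell_*$. Given the flow up to $\ell_*$, the difference $Z':=Z(\ell_2,\cdot)-Z(\ell_*,\cdot)$ is a squared Bessel process of dimension $0$, started at a value at most $\ell_2-\ell_1$.

If $\eps=+1$, take $\ell_2=a^2$, so that $\ell_2-\ell_1\le2a$. With probability at least $1/2$, we have $\sup Z'\le4a$, by the maximal inequality. In that case $H(a,i)\le\beta(i)+2a/\beta(i)\le\beta(i)+C$ for all $i\le k$, while $H(a,k)\ge\beta(k)-w$. Apply the fixed-start bound with the barrier $\beta+C$.

If $\eps=-1$, split $[a^2,(a+1)^2]$ into at most $C(1+x)$ intervals of length at most $\beta(k)+k$. This is possible because $\beta(0)\le C(\beta(k)+k)$. For each interval, $Z'(k)\le4\beta(k)$ with probability at least $1/\re$. Indeed, if $k\ge\beta(k)$ then $Z'(k)=0$ with at least this probability, and otherwise Markov's inequality applies. In that case the path from $\ell_2$ stays above the barrier and has $D(k)\le w+2$. Apply the fixed-start bound to each interval.
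\end{proof}

\begin{proof}[Proof of the lower bound in Lemma~\ref{lem:tube}(i)]
On the tube event, $H(a,i)\ge1+\rho(i)/2$ and $H(a,L)\le\beta(L)+K_0$. So the density~\eqref{eq:girsanov} is at least $c(a/\beta(L))^{1/2}$ there.

Let $\mu:=2+\gamma(L)/L$, and change measure so that $W$ has drift $\eps\mu$. Then $D$ becomes a Brownian motion started at $x$. On the tube event, the likelihood ratio is
\[
\re^{-\mu^2L/2+\mu(D(L)-x)}\ge cL^2\re^{-2L-2x},
\]
where $c$ may depend on $K_0$. It therefore suffices to show that this Brownian motion satisfies~\eqref{eq:tube} with probability at least $c(1+x)L^{-3/2}$.

By the reflection principle, and since $x\le\sqrt L$, the event that $D>-K_0/2$ on $[0,L]$ and $|D(L)|\le1$ has probability at least $c(1+x)L^{-3/2}$. Given this event and the value $D(L)$, the process $D+K_0/2$ is a three-dimensional Bessel bridge. It is the norm of a Brownian bridge in $\mathbb R^3$ whose endpoints have norms $x+K_0/2$ and $D(L)+K_0/2$.

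Write this bridge as a linear function plus a bridge from $0$ to $0$. Gaussian tail bounds on unit intervals show that the upper bound and the increment bound in~\eqref{eq:tube} hold with probability tending to $1$ as $K_0\to\infty$, uniformly in large $L$.

The lower bound in~\eqref{eq:tube} is automatic when $\rho(i)\le(K_0/2)^3$. For the other values of $i$, note that each half of the bridge, viewed from its end, has bounded density with respect to Brownian motion in $\mathbb R^3$. By the Dvoretzky--Erd\H os test~\cite{de}, the norm of the latter exceeds $i^{1/3}$ for all $i\ge(K_0/2)^3$, with probability tending to $1$ as $K_0\to\infty$. This is uniform in the starting point, by monotonicity of the radial process. So we can fix $K_0$ such that~\eqref{eq:tube} has conditional probability at least $1/2$.
\end{proof}

\end{document}
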